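# Stochastic conservation laws by Itô's product rule: a short proof of existence, uniqueness and the strong entropy condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the existence and uniqueness theorems of Biswas and Majee for scalar conservation laws with multiplicative noise. It works in every dimension and needs no nonlinearity assumption on the flux. It uses stochastic calculus only for real-valued processes. One estimate gives both existence and uniqueness, with no compactness argument, kinetic formulation or doubling of the time variable. The product rule behind this estimate also shows directly that every entropy solution is a strong entropy solution.

## 1. The theorem

Let $W$ be a real Brownian motion on a filtered probability space satisfying the usual conditions. Consider

$$du+\operatorname{div}F(u)\,dt=\sigma(x,u)\,dW,\qquad u(0)=u_0,\qquad x\in\mathbb R^d,$$

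under the assumptions of [BM]:

* **(A1)** $F\in C^2(\mathbb R;\mathbb R^d)$, and $F,F',F''$ grow at most polynomially.
* **(A2)** $|\sigma(x,a)-\sigma(y,b)|\le C(|x-y|+|a-b|)$.
* **(A3)** $|\sigma(x,a)|\le g(x)(1+|a|)$ for some $g\in L^2\cap L^\infty(\mathbb R^d)$.

A *datum* is an $\mathcal F_0$-measurable $u_0$ with $E\|u_0\|_p^p<\infty$ for all $2\le p<\infty$. Let $\mathcal X$ be the class of predictable $L^2(\mathbb R^d)$-valued processes with $\sup_{t\le T}E\|u(t)\|_p^p<\infty$ for all $T$ and all $2\le p<\infty$. We always use jointly measurable representatives.

An *entropy* is a convex function $0\le\eta\in C^2(\mathbb R)$ with $\eta''$ of polynomial growth. The growth condition, tacit in [BM], makes the integrals below exist; see Remark 2. Put $\zeta_\eta(a)=\int_0^a\eta'F'$. For $u\in\mathcal X$, an entropy $\eta$ and $0\le\varphi\in C_c^{1,2}([0,\infty)\times\mathbb R^d)$, define

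$$
\begin{aligned}
X_t&=\int\eta(u)\varphi\,dx,\qquad X^0=\int\eta(u_0)\varphi(0,x)\,dx,\\
\mu_t&=\int\Big[\eta(u)\partial_t\varphi+\zeta_\eta(u)\cdot\nabla\varphi+\tfrac12\eta''(u)\sigma(x,u)^2\varphi\Big]dx,\\
\nu_t&=\int\eta'(u)\sigma(x,u)\varphi\,dx,\qquad Z_t=X^0+\int_0^t\mu\,ds+\int_0^t\nu\,dW .
\end{aligned}\tag{1}
$$

**Entropy solutions** [BM, Definition 2.2]. A process $u\in\mathcal X$ is an entropy solution with datum $u_0$ if $Z_T\ge0$ a.s. for every $T,\eta,\varphi$.

**Strong entropy solutions** [BM, Definition 2.3]. Let $\varrho_\delta$ be the standard even mollifier on $\mathbb R^d$, supported in $|x|\le\delta$. Let $\rho_h=h^{-1}\rho(\cdot/h)$ be a mollifier on $\mathbb R$ supported in $[-h,0]$. Take $T,\delta>0$, $\tilde u\in\mathcal X$, $0\le\psi\in C_c^\infty([0,\infty)\times\mathbb R^d)$, and $\beta\in C^\infty(\mathbb R)$ with $\beta''$ compactly supported. For an entropy solution $v$, put

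$$
\begin{aligned}
\Psi(s,x,y)&=\varrho_\delta(x-y)\psi(s,y),\\
J(s,y,b)&=\int_0^T\!\!\int\sigma(x,\tilde u(r,x))\,\beta'(\tilde u(r,x)-b)\,\rho_h(r-s)\Psi(s,x,y)\,dx\,dW_r,\\
G(r,x,y)&=\sigma(x,\tilde u(r,x))\,\sigma(y,v(r,y))\,\beta''(\tilde u(r,x)-v(r,y)),
\end{aligned}
$$

where $J$ is taken continuous in $b$. Set

$$
S_h=E\int_0^T\!\!\int J(s,y,v(s,y))\,dy\,ds,\qquad
R_h=E\int_0^T\!\!\int_0^T\!\!\iint G(r,x,y)\rho_h(r-s)\Psi(s,x,y)\,dx\,dy\,dr\,ds .
$$

The solution $v$ is *strong* if, for all such choices, $S_h\le-R_h+A(\delta,h)$ with $A(\delta,h)\to0$ as $h\to0$. In [BM] the process $\tilde u$ is only adapted. This makes no difference, since a measurable adapted process agrees $dt\otimes P$-a.e. with a predictable one.

**Theorem.** *Let $d\ge1$ and assume (A1)–(A3).*

1. *For every datum there exists an entropy solution.*
2. *Any two entropy solutions $u,v$ with data $u_0,v_0$ satisfy*
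$$E\|u(t)-v(t)\|_1\le E\|u_0-v_0\|_1\quad\text{for a.e. }t .$$
*In particular, if $u_0=v_0$, then almost surely $u(t)=v(t)$ for a.e. $t$.*
3. *Every entropy solution is strong. In fact $|S_h+R_h|\le Ch^{1/4}$ for $0<h\le1$. The constant is independent of $h$, and depends on $\tilde u$, $v$ and the datum only through their moment bounds.*

This contains both main theorems of [BM]. Their Theorem 2.2 is uniqueness when one of the two solutions is strong. Their Theorem 2.3 is existence of a strong entropy solution when $d=1$ and $\{F''\ne0\}$ is dense.

## 2. Earlier proofs, and what is new

Kruzhkov's method [Kr] substitutes one solution for the constant in the entropy inequality of another. With noise, this produces an anticipating stochastic integral. The main known treatments are as follows.

* **The strong entropy condition.** Feng and Nualart [FN] introduced it to control that integral, and [BM] gave the weak-in-time form above. Both papers verify it through smooth viscous solutions, and obtain existence for $d=1$ by compensated compactness. Chen, Ding and Karlsen [CDK] reached all dimensions through BV or fractional BV estimates and equicontinuity in time.
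* **The kinetic formulation.** Debussche and Vovelle [DV] proved well-posedness on the torus in every dimension, without the strong condition. They apply Itô's product rule at equal times to kinetic functions. Their proof needs kinetic measures, Young-measure solutions and their one-sided time traces, a parabolic approximation, and the equivalence of kinetic and entropy solutions.
* **Comparison with an approximation.** Bauzet, Vallet and Wittbold [BVW] compare an entropy solution with a viscous solution. They double the time variable, estimate the anticipating term, and pass through Young measures. See [BKM] for polynomial fluxes and Lévy noise, and [KS] for a simplification by Malliavin calculus. Bauzet, Castel and Charrier [BCC] obtain existence and uniqueness from a finite volume scheme instead.

Thus well-posedness in all dimensions is not new. The contribution here is the proof, which has three ingredients.

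1. The entropy inequality can be multiplied by any nonnegative Itô process (Lemma 2). Taking this process to be a bump function of an approximate solution, and integrating over the centre of the bump, produces the noise interaction term exactly. No anticipating integral, kinetic measure or initial-trace lemma is needed.
2. The approximation is a Lipschitz equation whose solution is a real Itô process at almost every point. One estimate (Proposition 3) shows that the approximations are Cauchy and converge to every entropy solution. No parabolic theory, Young measures or compactness are needed.
3. The strong entropy condition is Lemma 2 applied to the difference between a martingale and its moving average. It therefore follows from the entropy inequalities alone.

Several ideas are borrowed. Comparison with an approximation goes back to Kuznetsov [Ku], and in this setting to [BVW, BCC]. The equal-time product rule appears in [DV]. The bump function is the usual device for proving the Itô–Wentzell formula; cf. [Ky]. The approximation is the Engquist–Osher scheme [EO] in continuous space and time; see [KMV] for a semi-discrete scheme with noise. Dareiotis, Gerencsér and Gess [DGG] replace compactness by a Cauchy estimate for porous medium equations, using a form of the strong condition.

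**Tools.** Beyond measure theory and Gronwall's lemma, we use only these textbook facts [P, DZ]:

* Itô's formula and product rule for real semimartingales.
* The Burkholder–Davis–Gundy (BDG) inequality.
* Stochastic Fubini: if $H^z$ is predictable, jointly measurable, and $\int\|H^z\|_{L^2(\Omega\times(0,T))}dz<\infty$, then $\int H^z\,dW$ has a jointly measurable version and the $dz$ and $dW$ integrals commute.

The constant $C$ and the exponent $p\ge2$ may change from line to line. They may depend on $T,d,F,\sigma$ and on moment bounds. They do not depend on the approximation parameters unless a subscript says so.

## 3. The approximation

Let $e$ range over the $2d$ vectors $\pm e_1,\dots,\pm e_d$, so that $\sum_e(F'\cdot e)^+e=F'$. For an integer $n\ge1$ put

$$c_e(z)=\min\{n,(F'(z)\cdot e)^+\},\qquad B_nv(x)=n\sum_e\int_{v(x)}^{v(x-e/n)}c_e(z)\,dz .$$

The approximate equation is

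$$v(t,x)=v_0(x)+\int_0^tB_nv(s,x)\,ds+\int_0^t\sigma(x,v(s,x))\,dW_s .\tag{2}$$

**Lemma 1.** (a) *Let $\eta$ be an entropy, $0\le\varphi\in C_c^2(\mathbb R^d)$, and $v\in\bigcap_{2\le p<\infty}L^p(\mathbb R^d)$. Then*

$$\int\eta'(v)B_nv\,\varphi\,dx\le\int\zeta_\eta(v)\cdot\nabla\varphi\,dx+\frac Cn\|\varphi\|_{C^2}\int_{\operatorname{dist}(x,\operatorname{supp}\varphi)\le1}(1+|v|)^p\,dx .\tag{3}$$

*Here $C$ and $p$ depend on $\eta$ only through a polynomial bound for $\eta'$.*

(b) *For each datum $v_0$, equation (2) has a solution $v^n\in\mathcal X$ such that $v^n(\cdot,x)$ is an Itô process for a.e. $x$. Moreover, $\sup_n\sup_{t\le T}E\|v^n(t)\|_p^p<\infty$ for all $T$ and $2\le p<\infty$.*

*Proof.* (a) Put $Q_e(a)=\int_0^a\eta'c_e$. Since $\eta'$ is nondecreasing and $c_e\ge0$, we have $\eta'(a)\int_a^bc_e\le Q_e(b)-Q_e(a)$ for all $a,b$. Hence

$$\eta'(v(x))B_nv(x)\le n\sum_e\big[Q_e(v(x-e/n))-Q_e(v(x))\big].\tag{4}$$

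After a translation, the left side of (3) is therefore at most

$$\sum_e\int Q_e(v(x))\,n\big[\varphi(x+e/n)-\varphi(x)\big]dx .$$

The difference quotient differs from $e\cdot\nabla\varphi$ by at most $\|\varphi\|_{C^2}/n$. Also $0\le(F'\cdot e)^+-c_e\le|F'|^2/n$. These two bounds give (3).

(b) The maps $B_n$ and $v\mapsto\sigma(\cdot,v)$ are Lipschitz from $L^p$ to $L^p$ for $p\ge2$. Let $\Gamma v$ denote the right side of (2). BDG at fixed $x$, followed by integration in $x$, shows that $\Gamma$ preserves $\mathcal X$ and that

$$E\|\Gamma v(t)-\Gamma\bar v(t)\|_p^p\le C_{n,p}\int_0^tE\|v(s)-\bar v(s)\|_p^p\,ds,\qquad t\le T.$$

So the Picard iterates converge, for all $p$ and $T$, to a fixed point $v^n$. Its version $\Gamma v^n$ is an Itô process for a.e. $x$.

Now let $p$ be even. Apply Itô's formula with $\eta(a)=a^p$ at fixed $x$, take expectations and integrate in $x$. The right side of (4) has integral zero, and $|v|^{p-2}\sigma(x,v)^2\le C(g^p+|v|^p)$. Thus

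$$E\|v^n(t)\|_p^p\le E\|v_0\|_p^p+C\int_0^t\big(\|g\|_p^p+E\|v^n(s)\|_p^p\big)ds .$$

Gronwall's lemma gives the bound for even $p$, and interpolation gives the rest. ∎

## 4. Multiplying the entropy inequality by an Itô process

**Lemma 2.** *Let $u$ be an entropy solution, and use the notation (1). Let $dY=\alpha\,dt+\gamma\,dW$ on $[0,T]$, with $Y_0\in L^2(\Omega,\mathcal F_0)$ and with $\alpha,\gamma\in L^2(\Omega\times(0,T))$ predictable.*

(a) *If $Y\ge0$, then for a.e. $t\le T$,*
$$E[X_tY_t]\le E[X^0Y_0]+E\int_0^t(\mu Y+X\alpha+\nu\gamma)\,ds .$$

(b) *If $Y_0=0$, then, whatever the sign of $Y$,*
$$\Big|E\int_0^T(X\alpha+\nu\gamma)\,ds\Big|\le E\Big[\sup_{t\le T}|Y_t|\,\Big(Z_T+\int_0^T|\mu|\,ds\Big)\Big].$$

*Proof.* Let $0\le\theta\in C_c^1(\mathbb R)$. The entropy inequality for the test function $\theta(t)\varphi(t,x)$, with a large time horizon, reads

$$0\le\theta(0)X^0+\int_0^\infty\theta\,dZ+\int_0^\infty\theta'X\,dt=-\int_0^\infty\theta'(Z-X)\,dt .$$

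By separability, almost surely the last expression is nonnegative for all such $\theta$ at once. So $(Z-X)1_{t>0}$ has a nonnegative distributional derivative on $\mathbb R$. It therefore agrees a.e. with a nondecreasing right-continuous function $D$ that vanishes for $t<0$.

Since $D_t=\lim_{h\downarrow0}h^{-1}\int_t^{t+h}(Z-X)\,ds$ for $t\ge0$, the usual conditions show that $D$ is adapted. Since $X\ge0$, right-continuity gives $0\le D_t\le Z_t$ for all $t\ge0$.

Apply the product rule to the semimartingale $Z-D$, which equals $X$ a.e., and the continuous process $Y$. This gives

$$E[(Z_t-D_t)Y_t]+E\int_{[0,t]}Y\,dD=E[X^0Y_0]+E\int_0^t(\mu Y+X\alpha+\nu\gamma)\,ds .\tag{5}$$

A possible jump of $D$ at $0$ is included in the integral on the left. The stochastic integrals have mean zero by BDG, because $\sup_{t\le T}Z_t$, $\sup_{t\le T}|Y_t|$, $\nu$ and $\gamma$ are square integrable.

If $Y\ge0$, dropping the $dD$ term gives (a). In general, the left side of (5) at $t=T$ has modulus at most $E[Z_T\sup_{t\le T}|Y_t|]$, which gives (b). ∎

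## 5. The comparison estimate

For $0<\lambda\le1$ put

$$w_\lambda(y)=\exp\big(-\lambda\sqrt{1+|y|^2}\big),\qquad N_\lambda(f)=E\int|f|\,w_\lambda\,dy,\qquad L=|F'(0)| .$$

**Proposition 3.** *Let $v=v^n$ solve (2) with datum $v_0$. Let $u$ have datum $u_0$ and be either the solution of (2) with index $m<\infty$, or an entropy solution. In the latter case put $m=\infty$. Then for $\lambda,\delta\in(0,1]$,*

$$N_\lambda\big(\varrho_\delta*u(t)-v(t)\big)\le\exp(\lambda LT)\Big[N_\lambda(u_0-v_0)+C\lambda+C_\lambda\tau(\delta)+C_{\lambda,\delta}\Big(\frac1m+\frac1n\Big)\Big].\tag{6}$$

*This holds for a.e. $t\le T$, and for every $t\le T$ if $m<\infty$. Here*

$$\tau(\delta)=\sqrt\delta+\sup_{|z|\le\delta}\|u_0(\cdot+z)-u_0\|_{L^2(\Omega\times\mathbb R^d)}\longrightarrow0\quad\text{as }\delta\to0 .$$

*Proof.* Put $\varepsilon=\delta^{3/2}$, and let $\kappa$ be the standard even mollifier on $\mathbb R$ supported in $[-\varepsilon,\varepsilon]$. Set $\eta=|\cdot|*\kappa$ and $\beta=\eta*\kappa$. Both are even entropies, and

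$$|r|\le\beta(r)\le|r|+2\varepsilon,\qquad|\beta'|\le1,\qquad0\le\beta''\le C\varepsilon^{-1}1_{[-2\varepsilon,2\varepsilon]} .$$

Define

$$q(a,b)=\int_b^a\beta'(z-b)F'(z)\,dz,\qquad\phi(x,y)=\varrho_\delta(x-y)w_\lambda(y).$$

The function $q(\cdot,b)$ differs from $\zeta_{\beta(\cdot-b)}$ by a constant, which has no effect in (1) or (3).

Below, $u$ is evaluated at $x$ and $v$ at $y$, at the same time. Since $w_\lambda$ is bounded and integrable, the moment bounds give

$$E\iint(1+|u|+|v|)^p\big(\phi+\delta|\nabla_x\phi|+\delta|\nabla_y\phi|\big)\,dx\,dy\le C_\lambda .\tag{7}$$

We also have $\|\phi(\cdot,y)\|_{C^2}\le C_\delta w_\lambda(y)$ and $\|\phi(x,\cdot)\|_{C^2}\le C_\delta w_\lambda(x)$.

**Step 1: an Itô inequality for $\beta(u-v)$.** We claim that

$$
\begin{aligned}
E\iint\beta(u(t)-v(t))\phi\le{}&E\iint\beta(u_0-v_0)\phi+\frac{C_{\lambda,\delta}}m\\
&+E\int_0^t\!\!\iint\Big[q(u,v)\cdot\nabla_x\phi+\beta'(v-u)B_nv\,\phi\Big]\\
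&+\frac12E\int_0^t\!\!\iint\beta''(u-v)\big(\sigma(x,u)-\sigma(y,v)\big)^2\phi .
\end{aligned}\tag{8}
$$

Suppose first that $m<\infty$. Apply Itô's formula to $\beta(u(t,x)-v(t,y))$ at fixed $x,y$, multiply by $\phi$, and integrate. It remains to bound the term $\beta'(u-v)B_mu\,\phi$. Use (3) in the variable $x$, at fixed $(\omega,s,y)$, with the entropy $\beta(\cdot-v(s,y))$. This gives (8) for every $t$.

Now let $u$ be an entropy solution. Fix $k\in\mathbb R$ and almost any $y$. Apply Lemma 2(a) with the entropy $\eta(\cdot-k)$, the test function $\phi(\cdot,y)$ cut off after time $T$, and

$$Y_t=\kappa(v(t,y)-k)\ge0 .$$

By Itô's formula,

$$\alpha=\kappa'(v-k)B_nv+\tfrac12\kappa''(v-k)\sigma(y,v)^2,\qquad\gamma=\kappa'(v-k)\sigma(y,v).$$

The identity $\int\eta(a-k)\kappa(b-k)\,dk=\beta(a-b)$, together with its derivatives in $a$ and $b$, gives

$$
\begin{aligned}
\int XY\,dk&=\int\beta(u-v)\phi\,dx,\\
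\int\mu Y\,dk&=\int\big[q(u,v)\cdot\nabla_x\phi+\tfrac12\beta''(u-v)\sigma(x,u)^2\phi\big]dx,\\
\int X\alpha\,dk&=\int\big[\beta'(v-u)B_nv+\tfrac12\beta''(u-v)\sigma(y,v)^2\big]\phi\,dx,\\
\int\nu\gamma\,dk&=-\int\beta''(u-v)\sigma(x,u)\sigma(y,v)\phi\,dx .
\end{aligned}
$$

Both sides of the inequality in Lemma 2(a) are jointly measurable in $(t,k,y)$. So for a.e. $t$ it holds for a.e. $(k,y)$. All terms are absolutely integrable in $(k,y)$, by the moment bounds and because only $|k-v|\le\varepsilon$ contributes. Integrating in $(k,y)$ gives (8).

**Step 2: estimating the right side of (8).** Use (3) in the variable $y$, with the entropy $\beta(\cdot-u(s,x))$. This replaces $\beta'(v-u)B_nv\,\phi$ by $q(v,u)\cdot\nabla_y\phi$, at a cost of $C_{\lambda,\delta}/n$.

Let $\Phi(a,b)=\operatorname{sgn}(a-b)(F(a)-F(b))$, which is symmetric in $a,b$. Since $\beta'=\operatorname{sgn}$ outside $[-2\varepsilon,2\varepsilon]$,

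$$|q(a,b)-\Phi(a,b)|\le C\varepsilon(1+|b|)^p .$$

By (7), the two flux terms may therefore be replaced by $\Phi(u,v)\cdot(\nabla_x+\nabla_y)\phi$, at a cost of $C_\lambda\varepsilon/\delta$.

Next, $|(\nabla_x+\nabla_y)\phi|=\varrho_\delta(x-y)|\nabla w_\lambda(y)|\le\lambda\phi$. Taylor expansion of $F$ at $0$ gives

$$|\Phi(a,b)|\le L|a-b|+C\big(a^2+b^2+|a|^p+|b|^p\big).$$

Put $f(t)=E\iint|u(t,x)-v(t,y)|\,\phi\,dx\,dy$. As $w_\lambda\le1$, the remaining flux term is at most $\lambda L\int_0^tf\,ds+C\lambda$, with $C$ independent of $\lambda$.

Finally, wherever $\beta''(u-v)\phi\ne0$ we have $|u-v|\le2\varepsilon$ and $|x-y|\le\delta$. By (A2), the last term of (8) is at most $C_\lambda(\varepsilon+\delta^2/\varepsilon)$.

Since $\varepsilon=\delta^{3/2}$, these estimates add up to

$$f(t)\le N_\lambda(u_0-v_0)+C\lambda+C_\lambda\tau(\delta)+C_{\lambda,\delta}\Big(\frac1m+\frac1n\Big)+\lambda L\int_0^tf\,ds .$$

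For the initial term we used $|u_0(x)-v_0(y)|\le|u_0(x)-u_0(y)|+|u_0(y)-v_0(y)|$ and Cauchy–Schwarz. The function $f$ is bounded, and $N_\lambda(\varrho_\delta*u(t)-v(t))\le f(t)$. Gronwall's lemma gives (6). ∎

## 6. Existence and uniqueness

*Proof of part 1.* Let all the $v^n$ have the same datum. Apply (6) to the pairs $(v^m,v^n)$ and $(v^m,v^m)$. Both $v^n$ and $v^m$ are then close to $\varrho_\delta*v^m$. Since $N_1\le N_\lambda$,

$$\limsup_{m,n\to\infty}\ \sup_{t\le T}N_1\big(v^m(t)-v^n(t)\big)\le2\exp(LT)\big(C\lambda+C_\lambda\tau(\delta)\big).$$

Letting $\delta\to0$ and then $\lambda\to0$ shows that the left side is zero.

Choose $n_j\uparrow\infty$ with $\sup_{t\le j}N_1(v^{n_{j+1}}(t)-v^{n_j}(t))\le2^{-j}$. For every $t$, the sequence $v^{n_j}(t)$ converges for a.e. $(\omega,x)$. Let $v$ be the pointwise limit, set to zero where it does not exist. It is predictable. By Lemma 1(b) and Fatou's lemma, it defines an element of $\mathcal X$.

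Apply Itô's formula to $\eta(v^n(t,x))\varphi(t,x)$, integrate in $x$, and use (3). With the notation (1) applied to $v^n$, we obtain

$$0\le X_T[v^n]\le Z_T[v^n]+r_n,\qquad E|r_n|\le C_{\eta,\varphi}/n .\tag{9}$$

The integrands in (1) have compact support in $x$, and are continuous and of polynomial growth in the solution. By the uniform moment bounds and Vitali's theorem, they converge in $L^2(\Omega\times(0,T)\times\mathbb R^d)$ along $n_j$. Itô's isometry then gives $Z_T[v^{n_j}]\to Z_T[v]$ in $L^2(\Omega)$. Hence $Z_T[v]\ge0$ a.s. ∎

*Proof of part 2.* Let $u$ be any entropy solution with datum $u_0$. Let $v$ be the solution just constructed from $v_0$. In (6), let $n=n_j\to\infty$ using Fatou's lemma, and then let $\delta\to0$ along a sequence. For a.e. $t\le T$ we get

$$N_\lambda(u(t)-v(t))\le\exp(\lambda LT)\big(E\|u_0-v_0\|_1+C\lambda\big).$$

Let $\lambda\downarrow0$ along a sequence. Monotone convergence gives the contraction inequality for this pair. Taking $v_0=u_0$ shows that every entropy solution agrees a.e. with the constructed one. So the inequality holds for every pair of entropy solutions. ∎

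## 7. Every entropy solution is strong

We prove part 3. Let $v$ be an entropy solution, and fix $T,\delta,\tilde u,\psi,\beta$ as in Section 1. Constants may now depend on $\delta,\psi,\beta$. Choose a compact set $K$ such that $\Psi(s,x,y)=0$ unless $x,y\in K$.

**Step 1: separating the variables.** Adding a constant to $\beta'$ adds to $J$ a term that has mean zero and does not depend on $b$. This changes neither $S_h$ nor $R_h$, so we may assume that $\beta'=0$ near $+\infty$. Taylor's formula in $b$ then gives

$$\beta'(a-b)=\int\beta^{(5)}(a-k)\,\eta_k(b)\,dk,\qquad\eta_k(b)=\tfrac16\big((b-k)^+\big)^3.\tag{10}$$

Each $\eta_k$ is an entropy.

For $(x,k)\in K\times\mathbb R$, let $X,\mu,\nu,Z$ be the quantities (1) for the solution $v$, the entropy $\eta_k$ and the test function $(s,y)\mapsto\Psi(s,x,y)$. Put

$$H_r=\sigma(x,\tilde u(r,x))\,\beta^{(5)}(\tilde u(r,x)-k),\qquad j_s=\int_0^T\rho_h(r-s)H_r\,dW_r .$$

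We suppress the dependence on $(x,k)$, and write $\|H\|_4$ for the norm in $L^4(\Omega\times(0,T))$.

By the moment bounds, the norms of $X,\mu,\nu$ in $L^2(\Omega\times(0,T))$ and of $Z_T$ in $L^2(\Omega)$ are at most $C(1+|k|)^3$. Also, $H=0$ unless $|k-\tilde u|\le C$. Hölder's inequality therefore gives

$$
\begin{aligned}
\int_K\!\int(1+|k|)^3\|H\|_4\,dk\,dx&\le C\Big(\int_K\!\int(1+|k|)^{16}\|H\|_4^4\,dk\,dx\Big)^{1/4}\\
&\le C\Big(E\int_0^T\!\!\int_K(1+|\tilde u|)^{20}\,dx\,dr\Big)^{1/4}<\infty .
\end{aligned}\tag{11}
$$

These bounds justify all the interchanges of integrals below.

By (10) and stochastic Fubini,

$$J(s,y,b)=\int_K\!\int j_s\,\eta_k(b)\,\Psi(s,x,y)\,dk\,dx .$$

The right side is continuous in $b$ by (11), so we may substitute $b=v(s,y)$ in it. Hence

$$S_h=\int_K\!\int E\int_0^TX_sj_s\,ds\,dk\,dx .\tag{12}$$

Differentiating (10) in $b$ gives $-\beta''(a-b)=\int\beta^{(5)}(a-k)\eta_k'(b)\,dk$. Consequently

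$$R_0:=E\int_0^T\!\!\iint G(s,x,y)\Psi(s,x,y)\,dx\,dy\,ds=-\int_K\!\int E\int_0^T\nu_sH_s\,ds\,dk\,dx .\tag{13}$$

The integral $\int_0^T\rho_h(r-s)\Psi(s,x,y)\,ds$ is bounded, and equals $\Psi(r,x,y)+O(h)$ for $r\le T-h$. Thus $|R_h-R_0|\le Ch$, and it remains to estimate $S_h+R_0$.

**Step 2: the product rule.** Let $M_t=\int_0^tH\,dW$, with $M_t=0$ for $t<0$. Put

$$Y_t=M_t-\int\rho_h(r-t)M_r\,dr .$$

The moving average on the right vanishes at $t=0$. Its derivative is $-\int\rho_h'(r-t)M_r\,dr$, which is continuous and adapted, and equals $j_t$ by integration by parts. So

$$Y_0=0,\qquad dY=-j\,dt+H\,dW .$$

Cut $[0,T]$ into intervals $I$ of length $h$, the last one possibly shorter. Then $\sup_{t\le T}|Y_t|\le2\max_I\operatorname{osc}_IM$. BDG and Cauchy–Schwarz give

$$E\sup_{t\le T}|Y_t|^4\le C\sum_IE\Big(\int_IH^2\,dr\Big)^2\le Ch\|H\|_4^4 .$$

Lemma 2(b) now yields

$$\Big|E\int_0^T(X_sj_s-\nu_sH_s)\,ds\Big|\le Ch^{1/4}(1+|k|)^3\|H\|_4 .$$

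Integrate over $(x,k)$ and use (11)–(13). This gives $|S_h+R_0|\le Ch^{1/4}$, and completes the proof of the theorem. ∎

## 8. Two remarks

**Remark 1 (inequalities at all times).** The approximations $v^{n_j}(t)$ converge for every $t$. The argument for (9), carried out on $[s,t]$, therefore shows that the constructed solution satisfies $X_t-X_s\le Z_t-Z_s$ a.s. for every $0\le s<t$. These are the strong-in-time entropy inequalities of [FN], whose derivation there is questioned in [BM, Section 6]. We neither use nor claim continuity of sample paths.

**Remark 2 (entropies of faster growth).** The derivation of $X_T\le Z_T$ for the constructed solution does not use the sign of $\eta$. Given any convex $0\le\eta\in C^2$, apply it to the function $\eta_R$ with $\eta_R''=\min(\eta'',R)$ and the same value and slope at $0$ as $\eta$. As $R\to\infty$, we have $\eta_R\uparrow\eta$, $\eta_R''\uparrow\eta''$ and $|\eta_R'|\le|\eta'|+|\eta'(0)|$. Monotone and dominated convergence give $Z_T\ge0$ for $\eta$ whenever the integrals defining $Z_T$ exist with absolute values on all integrands, including that of $\zeta_\eta$.
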